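\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\bf Remark}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\J}{\mathbf J}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\n}{\nabla}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title{A short proof of the Harnack inequality and continuity of solutions\\
for degenerate parabolic equations with Kato-type coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of the theorems of Liskevich and Skrypnik on local
boundedness, continuity and the intrinsic Harnack inequality for quasi-linear degenerate parabolic
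equations with lower order terms from non-linear Kato classes. It uses two test functions and one
iteration with explicit levels. It also allows a singular coefficient of the gradient term in all three results.
\end{abstract}

\bigskip
Keywords: degenerate parabolic equations, Kato classes, local boundedness, continuity, Harnack inequality.

\section{Introduction and main results}

The subject of this paper is the local regularity of solutions to parabolic equations of $p$-Laplace type
whose lower order coefficients are controlled only through non-linear potentials.
For a domain $\Omega\subset\R^n$ and $T>0$ we consider
\begin{equation}\label{eq}
u_t-\div\A(x,t,u,\n u)=a_0(x,t,u,\n u)\quad\text{in }\ \Omega_T=\Omega\times(0,T).
\end{equation}
Here $\A$ and $a_0$ are Carath\'eodory functions subject to
\begin{equation}\label{str}
\begin{aligned}
\A(x,t,u,\zeta)\cdot\zeta&\ge c_1|\zeta|^p,\\
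|\A(x,t,u,\zeta)|&\le c_2|\zeta|^{p-1}+g_1(x)|u|^{p-1}+f_1(x),\\
|a_0(x,t,u,\zeta)|&\le h(x)|\zeta|^{p-1}+g_2(x)|u|^{p-1}+f_2(x),
\end{aligned}
\end{equation}
with $2<p<n$, $c_1,c_2>0$ and $f_i,g_i,h\ge0$. We call $n,p,c_1,c_2$ the data and put $p'=p/(p-1)$.
The letter $\g$ denotes positive constants which depend only on the data and may change from line to line.

For linear elliptic equations, the Harnack inequality with a Kato class potential is due to Aizenman and
Simon \cite{AS} and to Chiarenza, Fabes and Garofalo \cite{CFG}. Zhang \cite{Z} treated linear parabolic
equations, and Biroli \cite{Bi} introduced the non-linear Kato class.
For degenerate parabolic equations with regular lower order terms, H\"older continuity was proved by DiBenedetto
(see \cite{DiB}) and the intrinsic Harnack inequality by DiBenedetto, Gianazza and Vespri \cite{DGV}.
Streamlined accounts of that theory are given in \cite{GSV,DMV}, and supersolutions are studied in \cite{Ku}.

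Kato-type coefficients in \eqref{str} were reached by Liskevich and Skrypnik \cite{LS}. Their proof runs a parabolic version of
the Kilpel\"ainen--Mal\'y iteration \cite{KM} twice, once for boundedness and once for a De Giorgi-type lemma.
In both runs each level is defined implicitly, by a stopping rule. The proof continues with
logarithmic estimates, De Giorgi's shrinking lemma, the two alternatives of \cite{DiB} and a local
clustering lemma, and it refers to \cite{DGV} for the details of the last step. The iteration was later shortened
for equations with a measure on the right hand side \cite{LSS}, still with a stopping rule, and it was adapted to doubly
degenerate equations in \cite{Li}.

Our proof differs in two main points. First, the levels are written down in advance, in \eqref{levels}.
The iteration becomes a short induction, and it is needed only once.
Second, expansion of positivity comes from the single inequality \eqref{log}, which both preserves the
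measure of the positivity set and makes its complement small. The shrinking lemma, the alternatives and the clustering lemma
are not needed. We quote no regularity theorem, not even for the homogeneous equation. The tools are
the Sobolev and Poincar\'e inequalities, the Lebesgue differentiation theorem and Steklov averages.

Several ideas are borrowed. The bounded part of our first test function is that of \cite{KM}, with an exponent as in
\cite{LSS}. Its linear part does the work of the factor $u$ in the test function of \cite{LS}.
The second test function is the $p$-version of Moser's logarithmic one \cite{Mo}.
The exponential change of time is from \cite{DGV}. Deducing continuity from expansion of positivity is the approach of \cite{GSV}.
The choice of a point in Section~\ref{s:har} is the Krylov--Safonov argument \cite{KS}, used in this setting in \cite{DGV,DMV}.

\medskip
Let $F_1=(g_1+f_1)^{p'}$ and $F_2=h^p+g_2+f_2$, extended by zero outside $\Omega$, and let
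\begin{equation}\label{pot}
\F_1(R)=\sup_{x\in\Omega}\int_0^R\Big(r^{p-n}\int_{B_r(x)}F_1\Big)^{\frac1p}\frac{dr}r,\qquad
\F_2(R)=\sup_{x\in\Omega}\int_0^R\Big(r^{p-n}\int_{B_r(x)}F_2\Big)^{\frac1{p-1}}\frac{dr}r.
\end{equation}
We write $\F=\F_1+\F_2$. The Kato-type conditions $F_1\in\widetilde{K_p}$, $F_2\in K_p$ of \cite{LS} read
\begin{equation}\label{kato}
F_1,F_2\in L^1(\Omega),\qquad \lim_{R\to0}\F(R)=0.
\end{equation}
A weak solution is a function $u\in C_{loc}(0,T;L^2_{loc}(\Omega))\cap L^p_{loc}(0,T;W^{1,p}_{loc}(\Omega))$ which
satisfies \eqref{eq} in the sense of distributions. All terms are locally integrable by Lemma~\ref{l:hardy} below.

\begin{theorem}\label{t:bdd}
Under conditions \eqref{str} and \eqref{kato}, every weak solution to \eqref{eq} belongs to $L^\infty_{loc}(\Omega_T)$.
\end{theorem}

\begin{theorem}\label{t:cont}
Under conditions \eqref{str} and \eqref{kato}, every weak solution to \eqref{eq} has a representative in $C(\Omega_T)$.
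\end{theorem}

The Harnack inequality is stated for this representative.
Put $Q^\theta_\rho(x_0,t_0)=B_\rho(x_0)\times(t_0-\theta\rho^p,t_0+\theta\rho^p)$.

\begin{theorem}\label{t:har}
Assume \eqref{str} and \eqref{kato}. There are $c,\g>0$, depending only on the data, with the following property.
Let $u\ge0$ be a weak solution to \eqref{eq}, $u_0=u(x_0,t_0)>0$, $\theta=(c/u_0)^{p-2}$ and
$Q^\theta_{4\rho}(x_0,t_0)\subset\Omega_T$. Then
\begin{equation}\label{har}
\text{either}\quad\min\{1,u_0\}\le\g\F(\rho),\qquad\text{or}\quad u_0\le\g\inf_{B_\rho(x_0)}u(\cdot,t_0+\theta\rho^p).
\end{equation}
If $g_1=g_2=0$, $h\le1$ and $\rho\le\rho_*$, then $\min\{1,u_0\}$ can be replaced by $u_0$, with $c,\g$ depending only on
the data and $\rho_*$.
\end{theorem}

\begin{remark}
These are Theorems 1.1--1.3 of \cite{LS}, where the last two are stated for $h=1$ and bounded $u$. Indeed, if $u\le M$, the first
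case in \eqref{har} implies the first case of \cite{LS},
\[
u_0\le\g\max\{1,M\}\big(\rho+\F_1(2\rho)+\F_2(2\rho)\big).
\]
The last sentence of Theorem~\ref{t:har} is the assertion of \cite{LS} that $M$ plays no role when $g_1=g_2=0$.
No bound on $\rho$ is mentioned there. One is always available, because $h=1$ and \eqref{kato} force $|\Omega|<\infty$.
The constants must then depend on it. To see this, note that $u=u_0e^{-x_1/(p-1)}$ solves $u_t-\Delta_pu=-|\n u|^{p-1}$ in
$B_{4\rho}(0)\times(0,T)$. For any given $c$ and $\g$, both cases fail at $x_0=0$ if we take first $\rho$, then $u_0$, and then $T$ large.
\end{remark}

We work in a class of functions which is stable under all the changes of variables we need.
Let $D$ be a ball and let $0\le F_1,F_2\in L^1(\R^n)$. Define $\F$ by \eqref{pot} with suprema over $x\in D$, and suppose that
$\F(1)<\infty$. Then $\F(R)<\infty$ for all $R$. We call $v\in C([t_1,t_2];L^2(D))\cap L^p(t_1,t_2;W^{1,p}(D))$ a
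{\it subsolution} in $D\times(t_1,t_2)$ if $v_t-\div\J\le a$ in the sense of distributions, for some measurable $\J(x,t)$, $a(x,t)$ with
\begin{equation}\label{class}
\begin{gathered}
\J\cdot\n v\ge c_1|\n v|^p,\qquad |\J|\le c_2|\n v|^{p-1}+F_1^{1/p'}(1+|v|)^{p-1},\\
|a|\le\big(c_2+F_2^{1/p}\big)|\n v|^{p-1}+F_2(1+|v|)^{p-1}.
\end{gathered}
\end{equation}
We call $v$ a {\it supersolution} if $-v$ is a subsolution. In a statement about such a function, $\F$ refers to its own pair $F_1,F_2$.
A weak solution to \eqref{eq} is both a sub- and a supersolution in every cylinder compactly contained in $\Omega_T$.

Everything follows from the next two statements. The first is a De Giorgi-type lemma which does not assume that $v$ is bounded.
The second is expansion of positivity. Balls $B_r$ are centred at the origin.

\begin{theorem}\label{t:dg}
There is $\eps_0\in(0,1)$, depending only on the data, such that every subsolution $v$ in $B_1\times(-1,0)$ with
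\[
\F(1)\le\eps_0\quad\text{and}\quad\iint_{B_1\times(-1,0)}v_+^p\le\eps_0
\]
satisfies $v(\cdot,0)\le1$ a.e.\ in $B_{1/2}$.
\end{theorem}

\begin{theorem}\label{t:exp}
For each $\alpha\in(0,1]$ there are $\sigma,\eps\in(0,1)$ and $b>1$, depending only on the data and $\alpha$, with the following property.
Let $k>0$, $0<r\le1$, and let $u\ge0$ be a supersolution in $B_{6r}(y)\times(s,s+bk^{2-p}r^p)$ with $\F(r)\le\eps\min\{1,k\}$. If
\[
|\{x\in B_r(y):u(x,s)\ge k\}|\ge\alpha|B_r|,
\]
then $u(\cdot,s+bk^{2-p}r^p)\ge\sigma k$ a.e.\ in $B_{4r}(y)$.
\end{theorem}

Section~\ref{s:aux} contains the integral estimates. Theorem~\ref{t:dg} is proved in Section~\ref{s:dg} and gives local
boundedness in Section~\ref{s:bdd}. Theorem~\ref{t:exp} is proved in Section~\ref{s:exp}. Continuity and the Harnack inequality
follow in Sections~\ref{s:cont} and~\ref{s:har}.

\section{Auxiliary material and integral estimates}\label{s:aux}

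\subsection{Auxiliary propositions}

Set
\[
\omega(x,r)=\Big(r^{p-n}\int_{B_r(x)}F_1\Big)^{\frac1p}+\Big(r^{p-n}\int_{B_r(x)}F_2\Big)^{\frac1{p-1}}.
\]
Since $\omega(x,r)\le\g\,\omega(x,s)$ for $r\le s\le2r$, we have
\begin{equation}\label{sum}
\sum_{j\ge1}\omega(x,2^{-j}R)\le\g\F(R),\qquad x\in D.
\end{equation}

\begin{lemma}\label{l:scale}
Let $v$ be a subsolution, $0<r\le1$, $k>0$, $l\in\R$ and $m=\max\{1,(1+|l|)/k\}$. Then
\[
\tilde v(x,t)=k^{-1}\big(v(y+rx,\,s+k^{2-p}r^pt)-l\big)
\]
is a subsolution with the same data and with $\tilde\F(R)\le m\F(rR)$. The same holds for supersolutions.
For solutions to \eqref{eq} all $r>0$ are allowed.
\end{lemma}
\begin{proof}
Take $\tilde\J=(r/k)^{p-1}\J$ and $\tilde a=r^pk^{1-p}a$. As $1+|v|\le km(1+|\tilde v|)$, conditions \eqref{class} hold with
$\tilde F_1=r^pm^pF_1(y+r\,\cdot)$ and $\tilde F_2=r^pm^{p-1}F_2(y+r\,\cdot)$. A change of variables in \eqref{pot} gives the bound on $\tilde\F$.
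The restriction $r\le1$ is used only for the term $c_2|\n v|^{p-1}$ in the bound for $a$, and \eqref{str} has no such term.
\end{proof}

The following Hardy-type inequality is known \cite{Bi}. For completeness we prove it, by Schur's test and the
classical comparison between the Havin--Maz'ya and Wolff potentials (cf.\ \cite{AH}).

\begin{lemma}\label{l:hardy}
If $B\subset D$ is a ball of radius $r$ and $\varphi\in W^{1,p}_0(B)$, then
\[
\int_B(F_1+F_2)|\varphi|^p\le\g\big(\F(4r)^{p-1}+\F(4r)^p\big)\int_B|\n\varphi|^p.
\]
\end{lemma}
\begin{proof}
Let $F$ be $F_1$ or $F_2$, not a.e.\ zero in $B$. Put $I\phi(x)=\int_B|x-z|^{1-n}\phi(z)\,dz$ and $V=(IF)^{1/(p-1)}$.
From $|\varphi|\le\g I|\n\varphi|$ and H\"older's inequality we get $|\varphi|^p\le\g(IV)^{p-1}I(|\n\varphi|^pV^{1-p})$.
By Fubini's theorem,
\[
\int_BF|\varphi|^p\le\g\sup_B(IV)^{p-1}\int_B|\n\varphi|^p\,V^{1-p}IF\le\g\sup_B(IV)^{p-1}\int_B|\n\varphi|^p.
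\]
Fix $x\in B$ and for $j\ge0$ let $s_j=2^{1-j}r$, $B^j=B_{s_j}(x)$, $\mu_j=\int_{B^j}F$. The mean of $|\cdot-z|^{1-n}$ over $B^j$ is at most
$\g\max\{s_j,|x-z|\}^{1-n}$, so the mean of $IF$ over $B^j$ is at most $\g\sum_{i\le j}s_i^{1-n}\mu_i$.
The function $t^{1/(p-1)}$ is concave and subadditive. Hence
\[
IV(x)\le\g\sum_j\frac{s_j}{|B^j|}\int_{B^j}V\le\g\sum_js_j\sum_{i\le j}(s_i^{1-n}\mu_i)^{\frac1{p-1}}
\le\g\sum_i(s_i^{p-n}\mu_i)^{\frac1{p-1}}.
\]
By \eqref{sum}, the last sum is at most $\g\F(4r)$ if $F=F_2$, and at most $\g\F(4r)^{p'}$ if $F=F_1$.
\end{proof}

\subsection{Local energy estimates}

\begin{lemma}\label{l:en}
Let $v$ be a subsolution in $D\times(t_1,t_2)$. Let $\psi\ge0$ be Lipschitz, piecewise $C^1$ and nondecreasing on an interval containing the values of
$v$, with $\psi'>0$ where $\psi>0$, and let $\Psi'=\psi$. Let $0\le\xi\le1$ be smooth and vanish near $\partial D\times[t_1,t_2]$. Then
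\begin{equation}\label{en}
\begin{aligned}
\int\Psi(v)\xi^p\Big|_{t_1}^{t_2}+\frac{c_1}2\iint\psi'(v)|\n v|^p\xi^p
&\le\iint\Psi(v)(\xi^p)_t+\g\iint\frac{\psi(v)^p}{\psi'(v)^{p-1}}\big(|\n\xi|^p+\xi^p+F_2\xi^p\big)\\
&\quad+\g\iint(1+|v|)^{p-1}\psi(v)\big(F_1^{1/p'}|\n\xi|\xi^{p-1}+F_2\xi^p\big),
\end{aligned}
\end{equation}
where the quotient is taken to be zero if $\psi(v)=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:hardy} and H\"older's inequality, $\J\in L^{p'}$ and $a\in L^{p'}(t_1,t_2;W^{-1,p'})$ locally in $D$.
So the usual Steklov averaging allows the test function $\psi(v)\xi^p$. We use \eqref{class}, and we estimate the terms
$\psi(v)|\n v|^{p-1}\xi^{p-1}\big(|\n\xi|+\xi+F_2^{1/p}\xi\big)$ by Young's inequality.
\end{proof}

\begin{lemma}\label{l:log}
Let $u\ge0$ be a supersolution in $B_6\times(t_1,t_2)$ and let $\eta\in(0,1]$ satisfy $\F(1)\le\eta$. If $\xi\in C_0^\infty(B_6)$, $0\le\xi\le1$
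and $|\n\xi|\le2$, then
\begin{equation}\label{log}
\int(u+\eta)^{2-p}\xi^p\Big|_{t_1}^{t_2}+\frac1\g\iint|\n\log(u+\eta)|^p\xi^p\le\g(t_2-t_1).
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{en} to $v=-u$ with $\psi(v)=(u+\eta)^{1-p}$ and $\Psi(v)=(u+\eta)^{2-p}/(p-2)$. The quotient
$\psi^p/(\psi')^{p-1}$ is constant, and $(1+u)^{p-1}\psi\le\eta^{1-p}$. Covering $B_6$ by balls of radius $\frac12$ and using \eqref{sum} and
H\"older's inequality, we get $\int_{B_6}(F_1^{1/p'}+F_2)\le\g\eta^{p-1}$. This proves \eqref{log}.
\end{proof}

\subsection{The estimate for one step of the iteration}

Fix a point $y$ and set
\[
q=(p-1)\Big(1+\frac1n\Big)\in(p-1,p),\qquad Q(r,\delta)=B_r(y)\times(-\delta^{2-p}r^p,0),
\]
\[
Y(r,l,\delta)=\frac{\delta^{p-2}}{r^{n+p}}\iint_{Q(r,\delta)}(z^q+\delta z^p),\quad\text{where}\quad z=\frac{(v-l)_+}\delta.
\]
As $\delta$ grows, the cylinder shrinks, and $\delta$ enters the two terms with the negative powers $p-2-q$ and $-1$. Therefore
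\begin{equation}\label{mono}
Y(r,l,\delta)\ \text{ is nonincreasing in }\ \delta.
\end{equation}

\begin{lemma}\label{l:step}
There are $\eps_1\in(0,1)$ and $\g_1>0$, depending only on the data, such that the following holds. Let $r,\delta\in(0,1]$, $l\in[0,1]$, and let $v$ be a
subsolution in $Q(r,\delta)$ with $\F(4r)\le\eps_1$. Put $E=Y(r,l,\delta)+(\omega(y,r)/\delta)^{p-1}$. Then
\begin{gather}
Y(r/2,\,l+2\delta,\,\delta/2)\le\g_1E^{1+\frac pn},\label{step1}\\
|\{x\in B_{r/2}(y):v(x,0)>l+2\delta\}|\le\g_1Er^n.\label{step2}
\end{gather}
\end{lemma}
\begin{proof}
The change of variables $v(y+rx,r^pt)$ of Lemma~\ref{l:scale} preserves $Y$ and $\omega$, so we may assume that $r=1$.
The cylinder $Q'=Q(\frac12,\frac\delta2)$ has a quarter of the height of $Q=Q(1,\delta)$. Take $\xi$ equal to $1$ on $Q'$ and
to $0$ near the parabolic boundary of $Q$, with $|\n\xi|\le\g$ and $|\xi_t|\le\g\delta^{p-2}$.
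Write $Y=Y(1,l,\delta)$ and $H(z)=z^q+\delta z^p$. Define
\[
\phi(z)=(1-z^{-1/n})_++\delta(z-1)_+,\qquad\Phi(z)=\int_0^z\phi .
\]
Both functions vanish for $z\le1$. For $z>1$ we have $\phi\le1+\delta z$, $\ \phi'=\frac1nz^{-1-1/n}+\delta$ and $0<v\le1+\delta z$. Hence
\begin{equation}\label{phi}
\Phi+\frac{\phi^p}{(\phi')^{p-1}}\le\g H(z),\qquad
\frac{\delta^{p-1}\phi^p}{(\phi')^{p-1}}+(1+|v|)^{p-1}\phi\le\g\big(1+\delta^p(z-1)^p\big).
\end{equation}

We apply \eqref{en} with $\psi(v)=\phi(z)$ and $\Psi(v)=\delta\Phi(z)$ between the times $-\delta^{2-p}$ and $t$, and divide by $\delta$.
We use the second bound in \eqref{phi} for the terms containing $F_1$ or $F_2$, and the first for the other terms.
With $X=\delta^{p-2}\iint_Q\phi'(z)|\n z|^p\xi^p$, this gives
\[
\sup_t\int\Phi(z)\xi^p+X\le\g Y+\frac\g\delta\iint_Q\big(1+\delta^p(z-1)_+^p\big)\big(F_1^{1/p'}\xi^{p-1}+F_2\xi^p\big).
\]
The summand $1$ contributes at most $\g\delta^{1-p}\int_{B_1(y)}(F_1^{1/p'}+F_2)\le\g(\omega(y,1)/\delta)^{p-1}$.
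For the other summand we use $F_1^{1/p'}\xi^{p-1}\le1+F_1\xi^p$, Lemma~\ref{l:hardy}, and $\phi'\ge\delta$ on $\{z>1\}$. It contributes at most
\[
\g Y+\g\delta^{p-1}\iint_Q(F_1+F_2)\big((z-1)_+\xi\big)^p\le\g Y+\g\eps_1^{p-1}(X+Y).
\]
Since $X$ is finite, a small $\eps_1$ yields
\begin{equation}\label{cacc}
\sup_t\int\Phi(z)\xi^p+X\le\g E.
\end{equation}
The supremum is over all $t\in[-\delta^{2-p},0]$. As $\Phi(z)\ge z/\g$ for $z\ge2$, the choice $t=0$ gives \eqref{step2}.

Now let $\beta=(p-1-\frac1n)/p$ and $\zeta=\big((z^\beta-1)_++\delta^{1/p}(z-1)_+\big)\xi$. Then
$|\n\zeta|^p\le\g\phi'(z)|\n z|^p\xi^p+\g H(z)$. Also $p\beta+\frac pn=q$, so $H(z)\le\g\zeta^p\Phi(z)^{p/n}$ on $Q'\cap\{z>2\}$.
By the H\"older and Sobolev inequalities in $x$, and by \eqref{cacc},
\[
\delta^{p-2}\iint_{Q'\cap\{z>2\}}H(z)\le\g\Big(\sup_t\int\Phi(z)\xi^p\Big)^{\frac pn}\delta^{p-2}\iint_Q|\n\zeta|^p\le\g E^{1+\frac pn}.
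\]
The function $(v-l-2\delta)_+/(\delta/2)$ vanishes outside $\{z>2\}$ and is at most $2z$. This proves \eqref{step1}.
\end{proof}

\section{De Giorgi-type lemma. Proof of Theorem~\ref{t:dg}}\label{s:dg}

Choose $\kappa\in(0,1)$ with $\g_1(2\kappa)^{1+p/n}\le\kappa$ and $2\g_1\kappa\le\frac12|B_{1/2}|$. Fix $y\in B_{1/2}$. For $j\ge4$ set
\begin{equation}\label{levels}
r_j=2^{-j},\qquad\delta_j=r_j+\frac1\kappa\sum_{i=4}^j2^{i-j}\omega(y,r_i),\qquad l_4=0,\qquad l_{j+1}=l_j+2\delta_j.
\end{equation}
Then $\delta_{j+1}\ge\delta_j/2$ and $\omega(y,r_j)\le\kappa\delta_j$. Since $\delta_j\ge r_j$, every $Q(r_j,\delta_j)$ lies in $B_1\times(-1,0)$.
Let $Y_j=Y(r_j,l_j,\delta_j)$. We take $\eps_0\le\eps_1$ so small that, by \eqref{sum} and \eqref{mono},
\[
\sum_{j\ge4}\delta_j\le\frac18+\frac{\g\eps_0}\kappa\le\frac12,\qquad Y_4\le Y(r_4,0,r_4)\le\g\eps_0^{q/p}\le\kappa .
\]
In particular $\delta_j\le1$ and $l_j\le1$, so Lemma~\ref{l:step} applies at every step.

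If $Y_j\le\kappa$, then $E\le2\kappa$ in that lemma, and \eqref{mono} and \eqref{step1} give $Y_{j+1}\le\g_1(2\kappa)^{1+p/n}\le\kappa$.
Thus $Y_j\le\kappa$ for all $j$. By \eqref{step2},
\[
|\{x\in B_{r_{j+1}}(y):v(x,0)>1\}|\le2\g_1\kappa r_j^n\le\tfrac12|B_{r_{j+1}}|\qquad\text{for all }j\ge4.
\]
So no $y\in B_{1/2}$ is a density point of the set $\{v(\cdot,0)>1\}$. This set therefore has measure zero in $B_{1/2}$.\qed

\section{Local boundedness. Proof of Theorem~\ref{t:bdd}}\label{s:bdd}

Let $K\subset\Omega_T$ be compact. Choose $r\le1$ so small that $\F(r)\le\eps_0$ and all cylinders $B_r(y)\times(s-r^p,s)$ with $(y,s)\in K$
lie in one compact set $K'\subset\Omega_T$. For $k\ge1$ and $(y,s)\in K$, Lemma~\ref{l:scale} shows that
$v(x,t)=\pm k^{-1}u(y+rx,s+k^{2-p}r^pt)$ is a subsolution in $B_1\times(-1,0)$ with $\tilde\F(1)\le\eps_0$. Moreover,
\[
\iint_{B_1\times(-1,0)}|v|^p\le k^{-2}r^{-n-p}\iint_{K'}|u|^p\le\eps_0
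\]
for a large $k$ independent of $(y,s)$. By Theorem~\ref{t:dg}, $|u(\cdot,s)|\le k$ a.e.\ in $B_{r/2}(y)$ for every $(y,s)\in K$.
Hence $|u|\le k$ a.e.\ in $K$.\qed

\section{Expansion of positivity. Proof of Theorem~\ref{t:exp}}\label{s:exp}

By Lemma~\ref{l:scale} we may assume that $k=r=1$, $(y,s)=(0,0)$ and $\F(1)\le\eps$. As in \cite{DGV}, let
\[
w(x,\tau)=(1+t)^{\frac1{p-2}}u(x,t),\qquad\tau=\log(1+t)\in[0,L],\qquad L=\log(1+b),
\]
and put $\Lambda=(1+b)^{1/(p-2)}$. We shall choose $\kappa$, $\beta$, $\eta$, $b$ and $\eps$, in this order.

\medskip
{\it Step 1. The function $w$ stays positive on a set of fixed measure.}
Let $\kappa\in(0,1)$ and suppose that $\eps\le\kappa/\Lambda$. Fix $t\in[0,b]$ and put
\[
\eta_t=\kappa(1+t)^{-\frac1{p-2}},\qquad P(u)=1-\Big(\frac{\eta_t}{u+\eta_t}\Big)^{p-2}.
\]
Then $0\le P(u)\le\min\{1,(p-2)u/\eta_t\}$, and $P(u)\ge1-2^{2-p}$ for $u\ge1$. Use \eqref{log} on $(0,t)$ with the number $\eta_t$ and with
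$\xi\in C_0^\infty(B_2)$ equal to $1$ on $B_1$. Drop the gradient term and multiply by $\eta_t^{p-2}$. This gives
\[
\int P(u(x,t))\xi^p\,dx\ge\int P(u(x,0))\xi^p\,dx-\g\eta_t^{p-2}t\ge(1-2^{2-p})\alpha|B_1|-\g\kappa^{p-2}.
\]
For any $\beta>0$ the left hand side is at most $|\{x\in B_2:w(x,\tau)\ge\beta\}|+(p-2)|B_2|\beta/\kappa$. Choosing first $\kappa$ and then
$\beta\in(0,1)$ small, in terms of $\alpha$ and the data only, we obtain
\begin{equation}\label{pos}
|\{x\in B_2:w(x,\tau)\ge\beta\}|\ge\beta\qquad\text{for all }\tau\in[0,L].
\end{equation}

{\it Step 2. The set where $w$ is small has small measure.}
With $\lambda=e^{\tau/(p-2)}\in[1,\Lambda]$ we have
\[
w_\tau=\frac w{p-2}+\lambda^{p-1}u_t\ge\lambda^{p-1}u_t,\qquad\lambda(1+u)\le\Lambda(1+w).
\]
So $w$ is a supersolution in $B_6\times(0,L)$, with $\J,a$ multiplied by $\lambda^{p-1}$ and with coefficients $\Lambda^pF_1$, $\Lambda^{p-1}F_2$.
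Its potential $\F(1)$ is at most $\Lambda\eps$. Let $0<\eta\le\beta/6$ and choose $b$ so that $L=\eta^{2-p}$. Suppose that $\Lambda\eps\le\eta$.
Inequality \eqref{log} for $w$, with $\xi=1$ on $B_5$, gives
\[
\int_0^L\!\!\int_{B_5}|\n\log(w+\eta)|^p\le\g(\eta^{2-p}+L)=2\g L.
\]
By \eqref{pos}, for each $\tau$ the function $\log_+\frac\beta{w+\eta}$ vanishes on a subset of $B_5$ of measure at least $\beta$.
It is at least $\log\frac\beta{3\eta}$ where $w<2\eta$. The Poincar\'e inequality in $B_5$ therefore yields
\begin{equation}\label{small}
|\{w<2\eta\}\cap(B_5\times(0,L))|\le C L\Big(\log\frac\beta{3\eta}\Big)^{-p},
\end{equation}
where $C$ depends only on $\beta$ and the data.

\medskip
{\it Step 3. Conclusion.}
Fix $\eta$ so small that $2^pC\big(\log\frac\beta{3\eta}\big)^{-p}\le\eps_0$. This determines $L$, $b$ and $\Lambda$. Set
$\eps=\Lambda^{-1}\min\{\kappa,\eps_0\eta/3\}$, which meets the requirements of Steps 1 and 2. For $y\in B_4$ consider
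\[
v(x,t)=2-\eta^{-1}w(y+x,L+Lt)\quad\text{in }B_1\times(-1,0).
\]
By Lemma~\ref{l:scale}, applied to $-w$ with $k=\eta$ and $l=-2\eta$, this is a subsolution with $\tilde\F(1)\le3\Lambda\eps/\eta\le\eps_0$.
Since $v\le2$, \eqref{small} gives $\iint v_+^p\le\eps_0$. By Theorem~\ref{t:dg}, $w(\cdot,L)\ge\eta$ a.e.\ in $B_{1/2}(y)$.
Hence $u(\cdot,b)\ge\sigma:=\eta/\Lambda$ a.e.\ in $B_4$.\qed

\section{Continuity. Proof of Theorem~\ref{t:cont}}\label{s:cont}

Let $\mu_+$ and $\mu_-$ be the essential upper and lower limits of $u$ at a point $(x_0,t_0)\in\Omega_T$. They are finite by Theorem~\ref{t:bdd}.
It suffices to prove that they are equal at every point. Their common value is then both upper and lower semicontinuous, and it coincides with $u$ at Lebesgue points.

Suppose that $d=\frac12(\mu_+-\mu_-)>0$. Let $\sigma,\eps,b$ correspond to $\alpha=\frac12$ in Theorem~\ref{t:exp}, and put
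$d_*=3^{-1/(p-2)}d$ and $\eta=\sigma d_*/2$. In a neighbourhood of $(x_0,t_0)$ the functions
\[
U_1=u-\mu_-+\eta,\qquad U_2=\mu_++\eta-u
\]
are nonnegative supersolutions. Each has essential lower limit $\eta$ at $(x_0,t_0)$. By Lemma~\ref{l:scale} and \eqref{kato}, their potentials
$\F(r)$ tend to zero with $r$.

Let $r$ be small, $\vartheta=bd^{2-p}r^p$ and $s=t_0-2\vartheta$. Since $U_1+U_2>2d$, one of the two functions, say $U$, satisfies
$U(\cdot,s)\ge d$ on at least half of $B_r(x_0)$. So Theorem~\ref{t:exp} applies to $U$ with every $k\in[d_*,d]$.
The corresponding times $s+bk^{2-p}r^p$ fill $[t_0-\vartheta,t_0+\vartheta]$. Thus $U\ge\sigma d_*=2\eta$ a.e.\ in
$B_{4r}(x_0)\times(t_0-\vartheta,t_0+\vartheta)$, which is a contradiction.\qed

\section{Harnack inequality. Proof of Theorem~\ref{t:har}}\label{s:har}

We first prove a normalized statement.

\begin{lemma}\label{l:har}
There are $T_*>1$ and $\eps_*,\sigma_*>0$, depending only on the data, such that the following holds. Let $u\ge0$ be both a sub- and a supersolution in
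$B_{7/2}\times(-1,T_*)$, continuous on the closure of this cylinder. If $u(0,0)=3$ and $\F(1)\le\eps_*$, then $u(\cdot,T_*)\ge\sigma_*$ in $B_1$.
\end{lemma}
\begin{proof}
Let $\sigma_1,b_1$ be the constants of Theorem~\ref{t:exp} for $\alpha=1$. Put $r_j=\frac12\,4^{-j}$ and $k_j=\sigma_1^{1-j}$.
The number $\eps_*$ is fixed at the end.

\medskip
{\it Step 1. Choice of a point.}
Start from $(y_1,\tau_1)=(0,0)$. Given $(y_j,\tau_j)$ with $u(y_j,\tau_j)\ge3k_j$, let $Q_j=B_{r_j}(y_j)\times(\tau_j-r_j^p,\tau_j)$.
If $u>3k_{j+1}$ at some point of $Q_j$, call this point $(y_{j+1},\tau_{j+1})$ and continue. As $\sum_{j\ge1}r_j=\frac16$, all $Q_j$ lie in
$B_{1/6}\times(-1,0)$, where $u$ is bounded. So the process stops at some $N\ge1$. With $y=y_N$ we have
\[
u(y,\tau_N)\ge3k_N,\qquad u\le3k_N/\sigma_1\ \text{ in }Q_N.
\]
Since $k_N\ge1$, the function $v(x,t)=k_N^{-1}u(y+r_Nx,\tau_N+k_N^{2-p}r_N^pt)-1$ is a subsolution in $B_1\times(-1,0)$ with
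$v\le3/\sigma_1$ and $\tilde\F(1)\le2\eps_*\le\eps_0$. It is continuous and $v(0,0)\ge2$, so Theorem~\ref{t:dg} forces $\iint v_+^p>\eps_0$.
Hence there is a time $s_N\in(-1,0)$ such that
\[
|\{x\in B_{r_N}(y):u(x,s_N)\ge k_N\}|\ge\alpha|B_{r_N}|,\qquad\alpha:=\min\{1,\ \eps_0(\sigma_1/3)^p/|B_1|\}.
\]

{\it Step 2. Return to the unit scale.}
Let $\sigma,b$ be the constants of Theorem~\ref{t:exp} for this $\alpha$. Put $T_0=b+b_1\sigma^{2-p}$ and $T_*=2T_0$.
We apply Theorem~\ref{t:exp} once with this $\alpha$, and then $N-1$ times with $\alpha=1$. Since $4r_j=r_{j-1}$ and $\sigma_1k_{j+1}=k_j$, we obtain
\[
u(\cdot,s_j)\ge\sigma k_{j+1}\quad\text{in }B_{r_j}(y),\qquad j=N-1,\dots,0,
\]
where
\[
s_{N-1}=s_N+bk_N^{2-p}r_N^p,\qquad s_{j-1}=s_j+b_1(\sigma k_{j+1})^{2-p}r_j^p\quad(1\le j\le N-1).
\]
All these times lie in $(-1,T_0]$, because $k_j\ge1$ for $j\ge1$ and $\sum r_j^p<1$. For $j=0$ we get $u(\cdot,s_0)\ge\sigma$ in $B_{1/2}(y)$.

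\medskip
{\it Step 3. Adjusting the time.}
Define $k$ and $k_*$ by
\[
b_1k^{2-p}2^{-p}=T_*-s_0,\qquad b_1k_*^{2-p}2^{-p}=T_*+1.
\]
Since $T_0\le T_*-s_0\le T_*+1$, we have $k_*\le k\le\sigma$. One more application of Theorem~\ref{t:exp}, with $\alpha=1$, $r=\frac12$ and this $k$, gives
$u(\cdot,T_*)\ge\sigma_*:=\sigma_1k_*$ in $B_2(y)\supset B_1$.

Every application of Theorem~\ref{t:exp} took place in $B_3(y)\subset B_{7/2}$, with a level at least $k_*$, and $k_*<1$ depends only on the data.
All the smallness conditions therefore hold if $\eps_*$ is $k_*$ times the least of $\eps_0/2$ and the two values of $\eps$ that were used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:har}]
Let $c=3T_*^{1/(p-2)}$ and $k=u_0/3$, so that $\theta=T_*k^{2-p}$. The function
\[
\tilde u(x,t)=k^{-1}u(x_0+\rho x,\,t_0+k^{2-p}\rho^pt)
\]
is continuous on the closure of $B_{7/2}\times(-1,T_*)$, and $\tilde u(0,0)=3$. By Lemma~\ref{l:scale} it is a sub- and a supersolution with
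$\tilde\F(1)\le3\F(\rho)/\min\{1,u_0\}$. If this bound exceeds $\eps_*$, the first case of \eqref{har} holds. Otherwise Lemma~\ref{l:har} gives
$u(\cdot,t_0+\theta\rho^p)\ge\sigma_*u_0/3$ in $B_\rho(x_0)$, which is the second case.

Finally, let $g_1=g_2=0$, $h\le1$ and $\rho\le\rho_*$. By \eqref{str}, the equation for $\tilde u$ has
\[
|\tilde\J|\le c_2|\n\tilde u|^{p-1}+(\rho/k)^{p-1}f_1,\qquad|\tilde a|\le\rho_*|\n\tilde u|^{p-1}+\rho^pk^{1-p}f_2,
\]
with $f_i$ evaluated at $x_0+\rho x$. So \eqref{class} holds with $\max\{c_2,\rho_*\}$ in place of $c_2$, and with
$\tilde F_1=(\rho/k)^pF_1$ and $\tilde F_2=\rho^pk^{1-p}F_2$. Now $\tilde\F(1)\le3\F(\rho)/u_0$. We conclude as before, using the constants of
Lemma~\ref{l:har} for the new data.
\end{proof}

\end{document}
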